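\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\bo}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{Lattice Hardness of Clustering Anisotropic Gaussian Mixtures\\ with About $\log\log p$ Components}
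\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown covariance matrix is widely believed to make clustering computationally harder than it is statistically. We prove such a gap for a nearly constant number of clusters, assuming the exponential hardness of Learning with Errors (LWE). For every $\eta>0$ we construct a mixture of at most $(\log\log p)^{1+\eta}$ well-separated Gaussians in $\R^p$ with a common covariance matrix. Its labels can be recovered exactly from $6p$ samples. Yet from $Cp$ samples, for any constant $C$, every polynomial-time algorithm misclusters a $1-o(1)$ fraction of the points, and none can distinguish the mixture from a single Gaussian. With $(\log\log p)^{2+\eta}$ components the same holds for $p\,\mathrm{polylog}(p)$ samples. At these sample sizes, earlier reductions needed more than $\log p$ components. The new idea is to truncate all coordinates of a sparse LWE instance in the same way. This bounds the number of components without requiring the secret, and a random rotation then makes the resulting non-Gaussianity statistically invisible.
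\end{abstract}

\section{Introduction}

Consider a data matrix $\mb Y=(\mb y_1,\dots,\mb y_n)^\top\in\R^{n\times p}$ whose rows come from a mixture of $K$ Gaussians with a common, unknown covariance matrix. Equally spaced centers on a line will suffice for our purposes:
\begin{equation}\label{eq:model}
\mb y_i=z_i\,\bo\theta+\bo\Sigma^{1/2}\mb g_i,\qquad z_i\sim\pi,\quad \mb g_i\sim\cN(\mb 0,\mb I_p),\qquad \Delta^2:=\bo\theta^\top\bo\Sigma^{-1}\bo\theta .
\end{equation}
All variables are independent, $\pi$ is supported on at most $K$ integers, and $\Delta$ is the Mahalanobis distance between neighboring centers. An estimate $\hat{\mb z}\in[K]^n$ is judged by its misclustering rate
$h(\hat{\mb z},\mb z):=\min_\iota n^{-1}\#\{i:\iota(\hat z_i)\ne z_i\}$,
where $\iota$ ranges over the injections $[K]\to\Z$.

Huang and Gu \cite{HG}, following Chen and Zhang \cite{CZ}, ask whether efficient algorithms can reach the statistical limit of clustering under high-dimensional anisotropic noise. Their spectral method COPO does so over classes in which the centers stand out in the spectrum of $\mb Y$. A large Mahalanobis separation does not imply this property. When it fails, Davis, D\'iaz and Wang \cite{DDW} conjecture that even two clusters are hard to find for $p\ll n\ll p^2$, although near-linear sample sizes suffice statistically. The evidence for their conjecture concerns restricted classes of algorithms. Reductions from lattice problems cover all algorithms, but for $n\ge p$ they need more than $\log p$ components \cite{BRST,GVV}. This leaves two questions.
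\begin{itemize}
\item \emph{When $n$ is proportional to $p$ and there are few clusters, can an unknown covariance make a statistically easy problem intractable for every efficient algorithm?}
\item \emph{How few clusters suffice to prove this from a standard assumption?}
\end{itemize}
We answer the first question affirmatively with $K=(\log\log p)^{1+\eta}$. To do so we (i) give a new reduction from LWE with a sparse secret, (ii) derive a lower bound that relates running time, sample size and $K$, and (iii) show that the hard instances can be clustered exactly from $6p$ samples. We do not reach $K=2$, so the conjecture of \cite{DDW} remains open.

\subsection{The Truncate-and-Rotate Reduction}

A sample of LWE with a $t$-sparse secret can be viewed as a list of numbers modulo $1$, a hidden subset of which sums to nearly zero. Gupte, Vafa and Vaikuntanathan \cite{GVV} lift each number to a Gaussian real. The hidden sum then lies near an integer, and this integer is the cluster label. For a Gaussian to be uniform modulo $1$ up to error $1/n$, its width must be about $\sqrt{\log n}$. Moreover, $n$ samples range over $\sqrt{\log n}$ standard deviations. Hence at least about $\log n$ labels occur, however sparse the secret is.

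We lift to a compactly supported law instead, which bounds the range of the hidden sum. The reduction does not know which coordinates matter, so it truncates all of them. In the original basis this is easy to detect. After a Haar rotation, however, a weakly non-Gaussian direction is undetectable as long as its $\chi^2$-divergence is well below $p/n$. The accuracy required of the lift therefore drops from about $1/n$ to about $p/n$, and the number of components becomes $O(t\log(tn/p))$.

\subsection{Computational Lower Bounds}

A secret of sparsity $t=\omega(\log\log p)$ can encode an LWE instance of dimension $\omega(\log p)$. This leads to our main result.

\begin{theorem*}[Informal Lower Bound; formal version in Theorem~\ref{thm:main}]
Assume that LWE is exponentially hard. Let $n\ge p$ be polynomial in $p$, let $K$ and $\Delta$ be at most polylogarithmic, and put
\[
\Lambda:=\frac{K}{\log(Kn/p)\,\log\log p}.
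\]
If $\Lambda$ is large, then correctly clustering even one percent of the points in model \eqref{eq:model} takes time $p^{\Omega(\Lambda)}$. So does distinguishing the data from $\cN(\mb 0,\mb I_p)$.
\end{theorem*}

\subsection{Statistical Limits and the Gap}

The hardness is not due to a lack of information. When $\Delta\gtrsim K^3\sqrt{\log n}$, a least-squares estimator computed by exhaustive search recovers every label from $6p$ samples, for arbitrary $\bo\Sigma$ (Theorem~\ref{thm:stat}). Efficient algorithms fail on the same instances until $n/p$ is exponential in roughly $K/\log\log p$.

\paragraph{Notations.}
We write $\T=\R/\Z$, and $\phi_V$ for the density of $\cN(0,V)$. The symbol $\norm{\cdot}$ is the Euclidean or spectral norm, and $*$ is convolution. Unless other dependence is stated, $c$ and $C$ are positive absolute constants that may change between occurrences. The advantage of a test is the absolute difference of its acceptance probabilities under the two hypotheses. Algorithms may be randomized and nonuniform. As is customary for reductions between continuous problems, we compute with real numbers and omit the negligible effect of rounding them to polynomially many bits.

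\paragraph{Organization.}
Section~\ref{sec:reduction} presents the rotation lemma and the reduction. Section~\ref{sec:lower} states the computational lower bounds, and Section~\ref{sec:stat} gives the statistical guarantee. Section~\ref{sec:discussion} discusses what remains open. The appendices contain the proofs.

\section{Hiding by Rotation and the New Reduction}\label{sec:reduction}

\subsection{Hiding Weak Non-Gaussianity via a Random Rotation}

The first lemma says that weak structure in random directions cannot be detected, even by an observer who sees a side variable $\zeta$. In our application $\zeta$ will be the cluster label.

\begin{lemma}[Rotation Lemma]\label{lem:rotation}
Let $(\zeta_i,\mb w_i)_{i\le n}$ be i.i.d.\ copies of $(\zeta,\mb w)$ with $\mb w\in\R^r$. Suppose that, given $\zeta$, the vector $\mb w$ has density $1+F_\zeta$ with respect to $\cN(\mb 0,\mb I_r)$. Let $\chi:=\E\norm{F_\zeta}_{L^2(\cN(\mb 0,\mb I_r))}^2$. Draw a uniformly random $d\times r$ matrix $\mb U$ with orthonormal columns and independent $\mb g_i\sim\cN(\mb 0,\mb I_d)$. Let $\delta$ be the total variation distance between
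\[
\big(\zeta_i,\ \mb U\mb w_i+(\mb I-\mb U\mb U^\top)\mb g_i\big)_{i\le n}\qquad\text{and}\qquad(\zeta_i,\mb g_i)_{i\le n}.
\]
\begin{enumerate}
\item If $\E[\mb w\mid\zeta]=\mb 0$ and $n\chi r^2\le d/4$, then $\delta^2\le n\chi r^2/(2d)$.
\item If $r=1$, the first three conditional moments of $\mb w$ are $0,1,0$, and $n\chi\le d/4$, then $\delta^2\le5n\chi/d^2$.
\end{enumerate}
\end{lemma}

Part 2 gains an extra factor $1/d$, so it can be applied to polynomially many directions in turn. The proof is a second-moment argument based on the Hermite correlation bound of \cite{DKS}. A one-dimensional statement of this kind is \cite[Lemma 2]{DGKL}. What is new is its use inside a cryptographic reduction.

\subsection{The Truncate-and-Rotate Reduction}\label{sec:construction}

We need a coordinate law that is bounded, exactly uniform modulo $1$, and nearly dominated by the Gaussian of the same variance.

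\begin{lemma}\label{lem:law}
For every sufficiently large $L$ there is an explicit even density $f_0$ on $[-4L,4L]$, with variance $\varsigma^2\in[L/2,2L]$, such that
\[
\sum_{k\in\Z}f_0(u+k)=1\quad\text{for all }u\in\R,\qquad f_0\le(1+e^{-L})\,\phi_{\varsigma^2}.
\]
\end{lemma}

\paragraph{The hard mixture.}
Fix a constant $A\ge1$. In this section and the next we assume
\begin{equation}\label{eq:range}
p\le n\le p^A,\qquad 1\le\Delta\le(\log p)^A,\qquad 2\le K\le(\log p)^A.
\end{equation}
Let $N$ be the largest integer with $11N\log(N^4n/p)\le K$. We only consider parameters for which $N$ exists and exceeds a large absolute constant. Put
\begin{equation}\label{eq:params}
L:=\log\frac{N^4n}{p},\qquad \varepsilon:=e^{-L}=\frac{p}{nN^4},\qquad \tau^2:=\frac1{\log n},\qquad \sigma^2:=\frac1{N\Delta^2}.
\end{equation}
Take $f_0$ and $\varsigma$ from Lemma~\ref{lem:law}, and set
\[
\nu^2:=\varsigma^2+\tau^2+\sigma^2,\qquad \kappa:=\frac{\tau^2}{\tau^2+\sigma^2},\qquad f:=f_0*\phi_{\tau^2}.
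\]
The integer translates of $f$ also sum to one, so $\tilde\pi_j:=f^{*N}(j)$ is a probability distribution on $\Z$. Let $\pi$ be $\tilde\pi$ conditioned on $|j|\le5NL$. It has at most $10NL+1\le K$ atoms. We denote by $\cM$ the law of $(\mb Y,\mb z)$ in model \eqref{eq:model} with this $\pi$ and with
\[
\bo\theta=\frac{\mb v}{\nu\sqrt N},\qquad \bo\Sigma=\mb I_p-\Big(1-\frac{\sigma^2}{\nu^2}\Big)\mb v\mb v^\top,\qquad \mb v\text{ uniform on the unit sphere}.
\]
Its Mahalanobis separation is exactly $\Delta$, and $\bo\Sigma$ has condition number at most $K\Delta^2$.

\paragraph{Sparse LWE.}
Let $M:=\lfloor p^{1/3}\rfloor$ and $D:=tM$. Split $[D]$ into $t$ blocks of size $M$, and let the secret $S$ contain one uniformly random element of each block. The problem $\mathsf{sLWE}(t,\alpha')$ is to distinguish $n$ samples
\[
(\mb u_i,\ell_i),\qquad \mb u_i\sim\mathrm{Unif}(\T^D),\qquad \ell_i=\sum_{k\in S}u_{ik}+\cN(0,\alpha'^2)\pmod 1,
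\]
drawn independently given $S$, from $n$ independent uniform points of $\T^{D+1}$. We call these the planted case and the null case.

\begin{algorithm}[ht]
\caption{Truncate-and-Rotate}\label{alg}
\KwIn{$(\mb u_i,\ell_i)\in\T^D\times\T$ for $i\in[n]$, where $1\le t<N$}
\KwOut{$\mb Y\in\R^{n\times p}$}
Append to each $\mb u_i$ a further $m:=N-t$ \emph{public} coordinates, uniform on $\T^m$ subject to summing to $-\ell_i$\;
For each of the $n(D+m)$ entries $u$, independently: draw $w\sim\cN(0,\tau^2+\sigma^2)$, draw $b$ from the coset $u-\kappa w+\Z$ with probabilities $f_0(b)$, and replace $u$ by $x:=(b+w)/\nu$\;
Append $p-D-m$ independent $\cN(0,1)$ coordinates to each row, giving $\mb x_i\in\R^p$\;
Draw one Haar matrix $\mb O\in O(p)$ and output $\mb y_i:=\mb O\mb x_i$ for $i\in[n]$\;
\end{algorithm}

The shift by $\kappa w$ in line 2 is chosen so that the LWE noise becomes part of an exactly Gaussian within-cluster noise. Exactness matters here, because the rotation does not hide errors along the cluster direction.

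\begin{proposition}\label{prop:output}
Let $p$ be large and $\alpha':=\sqrt\kappa/\Delta$, and run Algorithm~\ref{alg} on an instance of $\mathsf{sLWE}(t,\alpha')$. In the planted case there are labels $\mb z\in\Z^n$ such that the law of $(\mb Y,\mb z)$ is within total variation distance $3/\sqrt N$ of $\cM$. In the null case the law of $\mb Y$ is within $3/\sqrt N$ of $\cN(\mb 0,\mb I_p)^{\otimes n}$.
\end{proposition}

\subsection{Related Work}

Mixtures of the form \eqref{eq:model} are known as parallel pancakes. Diakonikolas, Kane and Stewart \cite{DKS} used such mixtures to prove a $p^{\Omega(K)}$ statistical query lower bound. Low-degree and sum-of-squares lower bounds appear in \cite{MW,GJJPR,DKPP}. Bounds for restricted algorithms need not extend to all algorithms: for two clusters with exponentially small noise, lattice reduction succeeds with about $p$ samples \cite{ZSWB,DK}.

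Bruna, Regev, Song and Tang \cite{BRST} gave the first reduction from worst-case lattice problems, with about $\sqrt p$ components. The closest earlier work is \cite{GVV}. Under subexponential hardness of LWE, it treats density estimation with $(\log p)^{1+\eta}$ components and polynomially many samples. It reaches $(\log p)^{1/2+\eta}$ components when only $\mathrm{polylog}(p)$ samples are given, and it asks whether any superconstant number is hard. Our assumption is stronger than theirs. A stronger assumption alone does not remove the logarithm from their construction, which produces about $\sqrt{t\log p\log n}$ components. We take from \cite{GVV} the use of a sparse secret and of lifts from the torus to the reals. They also apply a rotation, but only to make the secret direction uniform.

For isotropic noise, low-degree lower bounds indicate a different gap, caused by a large number of clusters \cite{EGV,CV}. The gap studied here is caused by the covariance. If $\bo\Sigma$ were known, its bottom eigenvector would reveal $\mb v$.

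\section{Computational Lower Bounds}\label{sec:lower}

Say that an algorithm \emph{$\gamma$-solves} $\cM$ if it does at least one of the following:
\begin{enumerate}
\item it outputs $\hat{\mb z}\in[K]^n$ with $\E_{\cM}\,h(\hat{\mb z},\mb z)\le1-\gamma$;
\item it distinguishes $\mb Y$ drawn from $\cM$ from $\cN(\mb 0,\mb I_p)^{\otimes n}$ with advantage at least $\gamma$.
\end{enumerate}
The algorithm may know $\pi$, $\Delta$ and every other parameter except $\mb v$. A lower bound for a random $\mb v$ is in particular a minimax lower bound.

\subsection{Hardness from Sparse LWE}

The following reduction is unconditional.

\begin{theorem}\label{thm:reduction}
For every $\gamma\in(0,1)$ there are $c_\gamma,N_\gamma>0$ with the following property. Assume \eqref{eq:range}, let $N\ge N_\gamma$, and let $p$ be sufficiently large. If an algorithm $\gamma$-solves $\cM$ in time $T$, then $\mathsf{sLWE}(\lfloor c_\gamma N\rfloor,\sqrt\kappa/\Delta)$ can be solved with advantage $\gamma^2/4$ in time $T+n^{O(1)}$.
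\end{theorem}

The reduction does not know the true labels, so it cannot score $\hat{\mb z}$ directly. It uses the sum of the public coordinates as a proxy. In the planted case this sum is close to the label. In the null case it is a projection on a direction that the algorithm cannot locate.

\subsection{Hardness from Standard LWE}

The problem $\mathsf{LWE}(\lambda,q,\alpha)$ has a uniform secret $\mb s\in\Z_q^\lambda$. The task is to distinguish samples $(\mb c,\ip{\mb c,\mb s}/q+\cN(0,\alpha^2)\bmod1)$, with $\mb c$ uniform in $\Z_q^\lambda$, from uniform samples in $\Z_q^\lambda\times\T$.

\begin{assumption}[Exponential Hardness of LWE]\label{ass:lwe}
For every $B$ there is $\delta_B>0$ such that, for all large $\lambda$, all primes $q\le\lambda^B$ and all $\alpha\ge\sqrt\lambda/q$, every algorithm running in time $2^{\delta_B\lambda}$ has advantage at most $2^{-\delta_B\lambda}$ on $\mathsf{LWE}(\lambda,q,\alpha)$.
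\end{assumption}

\begin{remark}
These are the parameters of the worst-case reductions in \cite{Regev,PRS}. Those reductions are quantum, preserve the dimension and have polynomial overhead. They base Assumption~\ref{ass:lwe} on the conjecture that approximating the shortest independent vectors problem within polynomial factors needs quantum circuits of size $2^{\Omega(\lambda)}$ in the worst case. Our proofs use only the assumption as stated.
\end{remark}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that Assumption~\ref{ass:lwe} holds, and fix $A\ge1$ and $\gamma\in(0,1)$. There is $c_0=c_0(A,\gamma)>0$ such that the following holds for all large $p$. If $(n,K,\Delta)$ satisfies \eqref{eq:range} and
\[
\Lambda=\frac{K}{\log(Kn/p)\,\log\log p}\ \ge\ \frac1{c_0},
\]
then no algorithm running in time $p^{c_0\Lambda}$ can $\gamma$-solve $\cM$.
\end{theorem}

The mixture $\cM$ does not depend on $\gamma$. Hence, if $\Lambda\to\infty$, every polynomial-time algorithm has $\E h(\hat{\mb z},\mb z)\to1$ and vanishing testing advantage.

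\subsection{Implications of the Lower Bounds}

\noindent\emph{Components versus Samples.} The table lists values of $K$ that give superpolynomial hardness. Here $C\ge1$ and $\eta>0$ are arbitrary constants.
\begin{center}
\begin{tabular}{lll}
\toprule
Sample size & Earlier bound \cite{GVV} & Theorem~\ref{thm:main}\\
\midrule
$n=Cp$ & $(\log p)^{1+\eta}$ & $(\log\log p)^{1+\eta}$\\
$n=p(\log p)^C$ & $(\log p)^{1+\eta}$ & $(\log\log p)^{2+\eta}$\\
$n=p^C$ & $(\log p)^{1+\eta}$ & $\log p\,(\log\log p)^{1+\eta}$\\
\bottomrule
\end{tabular}
\end{center}

\noindent\emph{Constant $K$.} Theorem~\ref{thm:reduction} also applies to fixed $K$. Make the less standard assumption that sparse LWE with constant $t$ and inverse polylogarithmic noise needs time $M^{\Omega(t)}$, as exhaustive search does. Then for $n=O(p)$ and large constant $K$, clustering needs time $p^{\Omega(K/\log K)}$.

\smallskip
\noindent\emph{Estimating the Number of Clusters.} Huang and Gu \cite{HG} also ask how the noise structure affects the estimation of $K$. By the testing part of Theorem~\ref{thm:main}, efficient methods cannot in general tell well-separated clusters from no clusters at all.

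\smallskip
\noindent\emph{The Role of Spectral Conditions.} Our instances violate the signal-strength assumptions of \cite{HG}, so there is no conflict with the guarantees for COPO. The theorem shows that Mahalanobis separation alone cannot replace such assumptions for any efficient method, once $K$ is allowed to grow very slowly.

\section{Statistical Limits and the Gap}\label{sec:stat}

We now drop the constraint on running time. Let $\pi$ be any distribution on $\{-J,\dots,J\}$ with $2J+1\le K$ and known second moment $V\ge1$. Split the sample into halves $I_1$ and $I_2$. On each half $I$, with data matrix $\mb Y_I$, solve
\begin{equation}\label{eq:ls}
\min\Big\{\norm{\mb Y_I\bo\beta-\mb z'}:\ \bo\beta\in\R^p,\ \mb z'\in\{-J,\dots,J\}^{I},\ \Big|\frac{\norm{\mb z'}^2}{|I|}-V\Big|\le\frac V{8K}\Big\}.
\end{equation}
This is a multi-level analogue of the Max-Cut program of \cite{DDW}. Label each point of the other half by rounding $\ip{\bo\beta,\mb y_i}$ to the nearest element of $\{-J,\dots,J\}$. Finally, negate the labels on $I_2$ if their inner product with the vector $\mb z'$ fitted on $I_2$ is negative.

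\begin{theorem}\label{thm:stat}
Suppose that $p\to\infty$, $n\ge6p$, $K^4=o(n)$ and $\Delta\ge CK^3\sqrt{\log n}$ for a large absolute constant $C$. Then this estimator satisfies $h(\hat{\mb z},\mb z)=0$ with probability $1-o(1)$, uniformly over $\bo\theta$ and $\bo\Sigma\succ0$ in model \eqref{eq:model}.
\end{theorem}

For the hard mixture, $\tilde\pi_j\le(1+\varepsilon)^N\phi_{N(\varsigma^2+\tau^2)}(0)\le C/\sqrt N$ for every $j$, so $V\ge1$ when $N$ is large. Theorems~\ref{thm:main} and~\ref{thm:stat} therefore give the following.

\begin{corollary}[Statistical--Computational Gap]
Suppose that Assumption~\ref{ass:lwe} holds. Fix $\eta>0$ and $C\ge6$, let $\Delta=\log p$, and assume either
\[
K=\lceil(\log\log p)^{1+\eta}\rceil,\ \ 6p\le n\le Cp,\qquad\text{or}\qquad K=\lceil(\log\log p)^{2+\eta}\rceil,\ \ 6p\le n\le p(\log p)^C .
\]
Under $\cM$, all labels can be recovered with probability $1-o(1)$, whereas every polynomial-time algorithm has $\E h(\hat{\mb z},\mb z)=1-o(1)$.
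\end{corollary}

\section{Conclusion and Discussion}\label{sec:discussion}

Under a standard lattice assumption, efficient algorithms cannot reach the statistical limit of anisotropic clustering in the proportional regime, even with about $\log\log p$ well-separated components. The proof combines two kinds of hiding. LWE hides the clusters computationally, and the rotation hides the truncation statistically.

Three limitations remain. First, we do not obtain superpolynomial hardness for constant $K$, since a secret of constant sparsity can be found by exhaustive search. Second, the weights of $\cM$ are bell-shaped, as in \cite{DKS,BRST,GVV}, so the outer clusters are small. The lower bound concerns the bulk of the points, but it does not cover equal weights. Third, the rotation argument fails once $n/p$ is exponential in $K$. We therefore do not exclude an algorithm that uses $\mathrm{poly}(p)\,2^{K^2}$ time and samples, a possibility raised in \cite{GVV}.

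\appendix

\section{Proofs for the Reduction}

\subsection{Proof of Lemma~\ref{lem:rotation}}

Given $\mb U$, the likelihood ratio of the first law to the second is $\prod_i(1+F_{\zeta_i}(\mb U^\top\mb g_i))$. Let $\mb U'$ be an independent copy of $\mb U$. Since $F_\zeta$ has Gaussian mean zero, and $4\delta^2$ is at most the $\chi^2$-divergence,
\[
4\delta^2\le\E_{\mb U,\mb U'}\Big(1+\E_{\zeta,\mb g}\big[F_\zeta(\mb U^\top\mb g)F_\zeta(\mb U'^\top\mb g)\big]\Big)^n-1 .
\]
Expand $F_\zeta$ in normalized Hermite polynomials, with symmetric coefficient tensors $\mb A_j$. The inner expectation over $\mb g$ equals $\sum_j\ip{\mb A_j,(\mb U^\top\mb U')^{\otimes j}\mb A_j}$. The moment assumptions give $\mb A_j=0$ for $j<j_0$, where $j_0=2$ in part 1 and $j_0=4$ in part 2. With $b:=n\chi$ we obtain
\[
4\delta^2\le\E\exp\big(b\norm{\mb U^\top\mb U'}^{j_0}\big)-1 .
\]
Each entry of $\mb U^\top\mb U'$ is distributed as a coordinate $X$ of a uniform unit vector in $\R^d$. For $g\sim\cN(0,1)$ and all integers $k\ge0$ we have $\E X^{2k}\le\E(g^2/d)^k$.

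For part 1, bound the spectral norm by the Frobenius norm and apply Jensen's inequality to the $r^2$ entries:
\[
4\delta^2\le\E e^{br^2X^2}-1\le(1-2br^2/d)^{-1/2}-1\le2br^2/d .
\]
For part 2, use $e^{bX^4}-1\le bX^4e^{bX^2}$ to get
\[
4\delta^2\le3bd^{-2}(1-2b/d)^{-5/2}\le17b/d^2 .\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:law}}

Let $g:=\phi_L\mb 1_{[-4L,4L]}$, $Z(u):=\sum_kg(u+k)$ and $f_0:=g/Z$. The function $Z$ is positive, even and $1$-periodic. Hence $f_0$ is even and its integer translates sum to one, which also shows $\int f_0=1$.

For $V\ge1$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\Big|\sum_{k\in\Z}\phi_V(u+k)-1\Big|\le3e^{-2\pi^2V}.
\end{equation}
For $V=L$, the terms with $|u+k|>4L$ contribute at most $2\sum_{i\ge0}\phi_L(4L+i)=O(e^{-8L})$. Thus $Z=1+O(e^{-8L})$ uniformly. Also $\int x^2g(x)\,dx=L-O(L^2e^{-8L})$, so $\varsigma^2=L(1+O(e^{-7L}))$. For $|x|\le4L$,
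\[
\log\frac{\phi_L(x)}{\phi_{\varsigma^2}(x)}=\frac12\log\frac{\varsigma^2}L+\frac{x^2}2\Big(\frac1{\varsigma^2}-\frac1L\Big)=O(Le^{-7L}).
\]
Therefore $f_0\le(1+O(e^{-6L}))\phi_{\varsigma^2}\le(1+e^{-L})\phi_{\varsigma^2}$ for large $L$. \qed

\subsection{Proof of Proposition~\ref{prop:output}}

Let $\bar S$ consist of $S$ and the $m$ public coordinates, so that $|\bar S|=N$. Call the coordinates in $[D]\setminus S$ \emph{decoys}. We condition on $S$, after which the rows $\mb x_i$ are i.i.d. In Steps 1--3 we drop the row index.

\paragraph{Step 1: One coordinate.}
Suppose that $u$ is uniform on $\T$. Given $w$, the point $u-\kappa w$ is uniform, so $b$ has density $f_0$ and is independent of $w$. Consequently
\begin{equation}\label{eq:marginal}
x=(b+w)/\nu\ \text{ is symmetric, has variance $1$, and has density at most }(1+\varepsilon)\phi_1 .
\end{equation}
Introduce an independent $e\sim\cN(0,\kappa\sigma^2)$, and put
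\[
\bar u:=u+e\bmod1,\qquad a:=b+\kappa w+e .
\]
Then $\bar u$ is uniform and independent of $(w,e)$, and $a\equiv\bar u\pmod1$. The Gaussian variables
\[
a-b=\kappa w+e,\qquad \nu x-a=(1-\kappa)w-e
\]
have variances $\tau^2$ and $\sigma^2$. Their covariance is $\kappa(1-\kappa)(\tau^2+\sigma^2)-\kappa\sigma^2=0$, and they are independent of $b$. Hence $a$ has density $f$, and $\nu x-a$ is independent of $a$. This identifies the conditional law of $(a,x)$ given $\bar u$:
\begin{equation}\label{eq:kernel}
\text{$a$ is drawn from $\bar u+\Z$ with probabilities $f(a)$, and }\nu x=a+\sigma g\text{ with an independent }g\sim\cN(0,1).
\end{equation}

\paragraph{Step 2: The planted block.}
In the planted case the decoys are i.i.d.\ with law \eqref{eq:marginal}, independently of the coordinates in $\bar S$. The LWE noise has variance $\alpha'^2=N\kappa\sigma^2$. On an enlarged probability space, write it as $\sum_{k\in\bar S}e_k$ with $e_k$ i.i.d.\ $\cN(0,\kappa\sigma^2)$. Given $(e_k)$, the vector $(u_k)_{k\in\bar S}$ is uniform subject to $\sum_ku_k=-\sum_ke_k$. Thus the vector with entries $\bar u_k=u_k+e_k$ is uniform on the subtorus $\{\sum_k\bar u_k=0\}$ and independent of $(e_k,w_k)_k$.

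Given $(\bar u_k)$, the pairs $(a_k,x_k)$ are therefore independent and follow \eqref{eq:kernel}. Define the label $z:=\sum_{k\in\bar S}a_k\in\Z$. Parametrize the hyperplane $\{\sum_ka_k=j\}$ by $N-1$ of its coordinates. On it, $\mb a$ has the unnormalized density $\prod_kf(a_k)$. In particular $z\sim\tilde\pi$. Since $\sigma\sqrt N=1/\Delta$,
\begin{equation}\label{eq:sum}
\nu\sum_{k\in\bar S}x_k=z+\xi/\Delta,\qquad \xi:=N^{-1/2}\sum_{k\in\bar S}g_k\sim\cN(0,1).
\end{equation}
Let $\mb w\in\R^{N-1}$ be the component of $(x_k)_{k\in\bar S}$ orthogonal to the all-ones vector, written in an orthonormal basis. Because $(g_k)$ is isotropic and independent of $\mb a$, the variable $\xi$ is independent of $(z,\mb w)$.

\paragraph{Step 3: The rest of the block is nearly Gaussian.}
Given $z$, the coordinates in $\bar S$ are exchangeable, so $\E[\mb w\mid z]=\mb 0$. Put $V_0:=\varsigma^2+\tau^2$. Since $f\le(1+\varepsilon)\phi_{V_0}$,
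\[
\prod_kf(a_k)\le(1+\varepsilon)^N\prod_k\phi_{V_0}(a_k).
\]
On the hyperplane $\{\sum_ka_k=j\}$, the Gaussian product has total mass $\phi_{NV_0}(j)$. After normalization, its component orthogonal to the all-ones vector is $\cN(\mb 0,V_0\mb I_{N-1})$. Domination is preserved when we add the noise $\sigma g_k$ and divide by $\nu$. So, given $z=j$, the density $1+F_j$ of $\mb w$ with respect to $\cN(\mb 0,\mb I_{N-1})$ is at most
\[
B_j:=(1+\varepsilon)^N\phi_{NV_0}(j)/\tilde\pi_j .
\]
This implies $1+\norm{F_j}_{L^2}^2\le B_j$. By \eqref{eq:poisson},
\begin{equation}\label{eq:chi}
\E\norm{F_z}_{L^2}^2\le(1+\varepsilon)^N\sum_{j\in\Z}\phi_{NV_0}(j)-1\le(1+\varepsilon)^{N+1}-1\le4N\varepsilon .
\end{equation}

\paragraph{Step 4: Removing the decoys.}
Replace the decoys by standard Gaussians, one coordinate at a time. For one replacement, condition on the labels, on the values of all other coordinates among the first $D+m$ that have not yet been replaced, and on the corresponding columns of $\mb O$. The orthogonal complement of those columns has dimension $d\ge p/2$. Within it, the direction of the current decoy is uniform and all other coordinates are standard Gaussian.

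By \eqref{eq:marginal}, part 2 of Lemma~\ref{lem:rotation} applies with $n\chi\le n\varepsilon=p/N^4$. Each replacement costs at most $5/(N^2\sqrt p)$ in total variation. There are at most $D+m\le Np^{1/3}\le\sqrt p$ replacements, so the total cost is at most $5/N^2$.

In the null case all $D+m$ coordinates are i.i.d.\ with law \eqref{eq:marginal}. The same argument replaces all of them, which proves the second claim.

\paragraph{Step 5: Removing $\mb w$ and the extreme labels.}
Return to the planted case, with the decoys now Gaussian. Condition on the uniform unit vector $\mb v:=\mb O\mb 1_{\bar S}/\sqrt N$ and on $(\xi_i)$. Apply part 1 of Lemma~\ref{lem:rotation} in $\mb v^\perp$ with $\zeta=z$, $r=N-1$ and $d=p-1$. By \eqref{eq:chi}, $n\chi r^2/d\le8/N$. Hence replacing every $\mb w_i$ by a standard Gaussian costs at most $2/\sqrt N$. By \eqref{eq:sum}, the rows then become
\[
\mb y_i=\frac{z_i+\xi_i/\Delta}{\nu\sqrt N}\,\mb v+(\mb I-\mb v\mb v^\top)\mb g_i .
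\]
This is $\cM$ with $\tilde\pi$ in place of $\pi$.

Finally, $\tilde\pi_j=(f_0^{*N}*\phi_{N\tau^2})(j)$, and $f_0^{*N}$ is supported on $[-4NL,4NL]$. Since $\tau^2=1/\log n$,
\[
\sum_{|j|>5NL}\tilde\pi_j\le2\sum_{i\ge0}\phi_{N\tau^2}(NL+i)\le C\sqrt{\log n}\;n^{-NL^2/2}\le n^{-2}.
\]
Passing from $\tilde\pi$ to $\pi$ costs at most $1/n$. The total is $5/N^2+2/\sqrt N+1/n\le3/\sqrt N$. \qed

\section{Proofs of the Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:reduction}}

Set $t:=\lfloor c_\gamma N\rfloor$ and $\rho:=(t/m)^{1/3}$. We first choose $c_\gamma$ so that $\rho$ is at most a small absolute multiple of $\gamma^2$, and then choose $N_\gamma$ large. For $N\ge N_\gamma$ we also have $\rho\ge(c_\gamma/2)^{1/3}$.

If the given algorithm is a test, compose it with Algorithm~\ref{alg}. By Proposition~\ref{prop:output}, the advantage is at least $\gamma-6/\sqrt N\ge\gamma^2/4$. From now on suppose that it outputs labels.

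\paragraph{Step 1: The test.}
Run Algorithm~\ref{alg} and compute $\hat{\mb z}$ from $\mb Y$. Let $\mathcal C_k$ denote the nonempty estimated clusters. Define
\[
R_i:=m^{-1/2}\sum_{k\text{ public}}x_{ik}=\ip{\mb y_i,\mb v_0},\qquad \mb v_0:=m^{-1/2}\,\mb O\mb 1_{\mathrm{public}} .
\]
Let $\psi$ equal $1$ on $[-2\rho,2\rho]$, vanish outside $[-3\rho,3\rho]$, and be linear in between. The test accepts with probability
\[
\Gamma:=\frac1n\sum_k\frac1{|\mathcal C_k|}\sum_{i,j\in\mathcal C_k}\psi(R_i-R_j)\in[0,1].
\]

\paragraph{Step 2: The planted case.}
By \eqref{eq:sum},
\[
R_i-\frac{z_i}{\nu\sqrt m}=\frac1{\sqrt m}\Big(\frac{\xi_i}{\nu\Delta}-\sum_{k\in S}x_{ik}\Big).
\]
The variables $x_{ik}$, $k\in S$, are i.i.d.\ with mean $0$ and variance $1$, and $\nu\Delta\ge1$. So the right side has second moment at most $(2+2t)/m\le4\rho^3$. It exceeds $\rho$ in absolute value with probability at most $4\rho$.

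Let $G$ be the set of indices at which it is at most $\rho$ in absolute value and which are labeled correctly under the best injection. By Proposition~\ref{prop:output},
\[
\E|G|/n\ge\gamma-3/\sqrt N-4\rho\ge3\gamma/4 .
\]
Two indices $i,j\in G\cap\mathcal C_k$ have the same true label, so $|R_i-R_j|\le2\rho$. The Cauchy--Schwarz inequality gives
\[
\Gamma\ge\frac1n\sum_k\frac{|G\cap\mathcal C_k|^2}{|\mathcal C_k|}\ge\Big(\frac{|G|}n\Big)^2 .
\]
By Jensen's inequality, $\E\Gamma\ge\gamma^2/2$.

\paragraph{Step 3: The null case.}
Let $P$ be the joint law of $(\mb x_i)$, $\mb O$ and the algorithm's randomness in the null case. Let $Q$ be the same law with the public coordinates replaced by standard Gaussians. By \eqref{eq:marginal},
\begin{equation}\label{eq:change}
P\le(1+\varepsilon)^{mn}\,Q\le e^{p/N^3}Q .
\end{equation}
Work under $Q$ and condition on the first $D$ columns of $\mb O$. Let $\mathcal V$ be their orthogonal complement, of dimension at least $0.9p$. Let $\mb Y'$ have as rows the projections $\mb y_i'$ of the data on $\mathcal V$. These are i.i.d.\ standard Gaussian vectors in $\mathcal V$. By rotation invariance, $\mb v_0$ is uniform on the unit sphere of $\mathcal V$ and independent of $(\mb Y,\hat{\mb z})$.

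Standard Gaussian tail bounds \cite{Ver} and $n\le p^A$ show that, with probability at least $1-e^{-cp}$,
\[
\norm{\mb Y'}\le3\sqrt n,\qquad \min_{i\ne j}\norm{\mb y_i'-\mb y_j'}\ge\sqrt p .
\]
Fix such data and the labels $\hat{\mb z}$, and view $\Gamma$ as a function of $\mb v_0$. For $i\ne j$, the variable $R_i-R_j=\ip{\mb y_i'-\mb y_j',\mb v_0}$ has density bounded by an absolute constant. The terms with $i=j$ contribute at most $K/n$. Hence
\[
\E_{\mb v_0}\Gamma\le C\rho+K/n .
\]
Since $\psi$ is $\rho^{-1}$-Lipschitz,
\[
|\Gamma(\mb v_0)-\Gamma(\mb v_0')|\le\frac2{n\rho}\sum_i|\ip{\mb y_i',\mb v_0-\mb v_0'}|\le\frac6\rho\norm{\mb v_0-\mb v_0'}.
\]
Concentration on the sphere \cite[Theorem 5.1.4]{Ver} shows that $\Gamma$ exceeds its mean by $\rho$ with probability at most $2e^{-cp\rho^4}$. By \eqref{eq:change},
\[
\E_P\Gamma\le C\rho+K/n+e^{p/N^3}\big(e^{-cp}+2e^{-cp\rho^4}\big).
\]
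For $N\ge N_\gamma$ the last term tends to zero as $p\to\infty$. Thus $\E_P\Gamma\le\gamma^2/4$, and the test has advantage at least $\gamma^2/4$. \qed

\subsection{From Standard LWE to Sparse LWE}

The next lemma is a version of the sparse-secret theorem of \cite{GVV}, which builds on \cite{GKPV,BLPRS,Mic}. We include a proof because we need continuous noise and one secret index per block.

\begin{lemma}\label{lem:sparse}
Suppose that $M^t\ge q^{2\lambda}$ and $\alpha'\ge(t+1)\alpha$. A test for $\mathsf{sLWE}(t,\alpha')$ with time $T$ and advantage $\beta$ yields a test for $\mathsf{LWE}(\lambda,q,\alpha)$ with time $T+\mathrm{poly}(n,D,\lambda,\log q)$ and advantage at least $(\beta-q^{-\lambda/2})/(2n)$.
\end{lemma}

\begin{proof}
Let $\beta_0$ be the best advantage for LWE within the stated time. Let $\mb C$ be a uniform matrix over $\Z_q$ with $\lambda$ rows and at most $D+1$ columns, and let $\mb s_1,\dots,\mb s_n$ be independent uniform secrets. We call the vectors
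\[
\mb C^\top\mb s_i/q+\cN(\mb 0,\alpha^2\mb I)\pmod1,\qquad i\in[n],
\]
\emph{LWE rows}. Replacing them by uniform rows one at a time shows that they can be distinguished from uniform rows with advantage at most $n\beta_0$.

Put $\alpha_1^2:=\alpha'^2/(t+1)$, and consider four distributions of $n$ rows in $\T^{D+1}$.
\begin{itemize}
\item $H_0$ is the planted case of sparse LWE.
\item $H_1$ has rows $\big(\mb C^\top\mb s_i/q+\mb e_i,\ \ip{\mb C\mb 1_S,\mb s_i}/q+e_i'\big)$. Here $\mb C\in\Z_q^{\lambda\times D}$ is uniform, and all noise entries are i.i.d.\ $\cN(0,\alpha_1^2)$.
\item $H_2$ is $H_1$ with $\mb C\mb 1_S$ replaced by an independent uniform vector.
\item $H_3$ is uniform.
\end{itemize}

\emph{$H_0$ versus $H_1$.} In $H_1$, the last entry of row $i$ minus the sum of its entries in $S$ equals $r_i:=e_i'-\ip{\mb e_i,\mb 1_S}\sim\cN(0,\alpha'^2)$. Given $r_i$,
\[
\mb e_i\sim\cN\Big(-\frac{r_i\mb 1_S}{t+1},\ \bo\Omega\Big),\qquad \bo\Omega:=\alpha_1^2\Big(\mb I-\frac{\mb 1_S\mb 1_S^\top}{t+1}\Big)\succeq\frac{\alpha'^2}{(t+1)^2}\mb I\succeq\alpha^2\mb I .
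\]
Given challenge rows in $\T^D$, draw $S$ and $(r_i)$. Add $\cN(-r_i\mb 1_S/(t+1),\bo\Omega-\alpha^2\mb I)$ to row $i$. Then append the sum of its entries in $S$ plus $r_i$. This maps LWE rows to $H_1$ and uniform rows to $H_0$. The advantage between $H_0$ and $H_1$ is therefore at most $n\beta_0$.

\emph{$H_1$ versus $H_2$.} For $S\ne S'$, the vector $\mb 1_S-\mb 1_{S'}$ has an entry $\pm1$. Hence $\mb C\mb 1_S=\mb C\mb 1_{S'}$ with probability $q^{-\lambda}$. By the leftover hash lemma \cite{HILL}, the pair $(\mb C,\mb C\mb 1_S)$ is within total variation distance $(q^\lambda/M^t)^{1/2}\le q^{-\lambda/2}$ of uniform. The rows depend on $S$ only through this pair.

\emph{$H_2$ versus $H_3$.} The rows of $H_2$ are LWE rows with added noise, so the advantage is at most $n\beta_0$.

Summing the three bounds gives $\beta\le2n\beta_0+q^{-\lambda/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

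In this proof $c_1,c_2,C_1$ depend only on $A$ and $\gamma$. By maximality of $N$, and since $N+1\le K$,
\[
N+1>\frac K{44\log(Kn/p)}=\frac{\Lambda\log\log p}{44}.
\]
Thus, for large $p$, we have $N\ge N_\gamma$ and $t=\lfloor c_\gamma N\rfloor\ge c_1\Lambda\log\log p$. Suppose that an algorithm $\gamma$-solves $\cM$ in time $p^{c_0\Lambda}$. Theorem~\ref{thm:reduction} gives a test for $\mathsf{sLWE}(t,\alpha')$ with advantage $\gamma^2/4$, where
\[
\alpha'^2=\frac{N\tau^2\sigma^2}{\tau^2+\sigma^2}\ge\frac12\min\Big\{\frac N{\log n},\frac1{\Delta^2}\Big\}\ge\frac12(\log p)^{-2A}.
\]
Choose a prime $q\in[(\log p)^{4A},2(\log p)^{4A}]$, and set
\[
\alpha:=(\log p)^{-3A},\qquad \lambda:=\Big\lfloor\frac{t\log M}{2\log q}\Big\rfloor .
\]
Then $M^t\ge q^{2\lambda}$. Since $t+1\le(\log p)^A$, we also have $\alpha'\ge(t+1)\alpha$ and $\lambda\le(\log p)^{2A}$. The last bound gives $\alpha\ge\sqrt\lambda/q$.

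Next, $\log q\le5A\log\log p$ and $\log M\ge\frac14\log p$, so $\lambda\ge c_2\Lambda\log p$. If $c_0\le c_2$, then $\lambda\ge\log p$ and $q\le\lambda^{5A}$.

Lemma~\ref{lem:sparse} now gives a test for $\mathsf{LWE}(\lambda,q,\alpha)$ with time $p^{c_0\Lambda}+p^{C_1}$ and advantage at least $\gamma^2/(16p^A)$. With $B=5A$ we have
\[
2^{\delta_B\lambda}\ge p^{(c_2\delta_B\log2)\Lambda},\qquad\Lambda\ge1/c_0 .
\]
For sufficiently small $c_0$, the time is below $2^{\delta_B\lambda}$ and the advantage is above $2^{-\delta_B\lambda}$. This contradicts Assumption~\ref{ass:lwe}. \qed

\section{Proof of Theorem~\ref{thm:stat}}

The estimator is unchanged by invertible linear transformations of the data. We may therefore assume $\mb y_i=(\zeta_i,\mb g_i)$, where $\zeta_i=z_i+\xi_i/\Delta$ and $(\xi_i,\mb g_i)\sim\cN(\mb 0,\mb I_p)$. Fix one half, of size $n_0\ge3p$, and write its data matrix as $(\bo\zeta,\mb G)$ and its labels as $\mb z$.

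\paragraph{Step 1: A good event.}
We claim that, with probability $1-o(1)$:
\begin{enumerate}
\item $\mb z$ is feasible in \eqref{eq:ls};
\item $\norm{\bo\xi}\le2\sqrt{n_0}$ and $\norm{\mb G}\le2\sqrt{n_0}$;
\item for every $\mb z'\in\{-J,\dots,J\}^{n_0}$ and every unit $\mb u\in\R^{p-1}$, the distance from $\mb G\mb u$ to $\mathrm{span}(\bo\zeta,\mb z')$ is at least $r\sqrt{n_0}$, where $r:=c/K^2$.
\end{enumerate}
Since $\mathrm{Var}(z_i^2)\le J^2V$ and $V\ge1$, Chebyshev's inequality shows that (1) fails with probability at most $16K^4/n_0$. Item (2) follows from the Gaussian bound $\mathbb P(\norm{\mb G}>\sqrt{n_0}+\sqrt p+s)\le e^{-s^2/2}$ and the law of large numbers.

For (3), take an $r$-net of the sphere with at most $(3/r)^p$ points. If (2) holds and (3) fails, then for some $\mb z'$ some net point has distance less than $3r\sqrt{n_0}$. For fixed $\mb u$, $\mb z'$ and $\bo\zeta$, the squared distance is chi-squared with at least $n_0-2$ degrees of freedom. This event therefore has probability at most $(Cr)^{n_0-2}$. Since $n_0-2-p\ge n_0/2$, the union bound gives
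\[
K^{n_0}(3/r)^p(Cr)^{n_0-2}\le(CK\sqrt r)^{n_0},
\]
which tends to zero when $c$ is small.

\paragraph{Step 2: Accuracy of the fitted direction.}
Let $\bo\beta=(a,\bo\beta')$ and $\mb z'$ solve \eqref{eq:ls}. Comparing with the feasible pair $((1,\mb 0),\mb z)$ gives
\[
\norm{a\bo\zeta+\mb G\bo\beta'-\mb z'}\le2\sqrt{n_0}/\Delta .
\]
By (3), $\norm{\bo\beta'}\le2/(r\Delta)=CK^2/\Delta$. By (2), it follows that
\begin{equation}\label{eq:fit}
\norm{a\bo\zeta-\mb z'}\le CK^2\sqrt{n_0}/\Delta .
\end{equation}
Feasibility of $\mb z$ and $\mb z'$ gives $\big|\norm{\mb z'}/\norm{\mb z}-1\big|\le1/(7K)$ and $\norm{\mb z}\ge\sqrt{n_0}/2$. Also $\norm{\bo\zeta-\mb z}\le2\sqrt{n_0}/\Delta$. Hence
\[
\big||a|-1\big|\le\frac1{7K}+\frac{CK^2}\Delta\le\frac1{4K}.
\]

\paragraph{Step 3: Labeling.}
A point of the other half is independent of $\bo\beta$, so conditionally
\[
\ip{\bo\beta,\mb y_i}-\mathrm{sign}(a)z_i=(a-\mathrm{sign}(a))z_i+\cN\big(0,\ a^2/\Delta^2+\norm{\bo\beta'}^2\big).
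\]
The first term is at most $1/8$ in absolute value. The Gaussian term has standard deviation at most $CK^2/\Delta\le1/(8\sqrt{\log n})$. By a union bound, with probability $1-o(1)$ rounding returns $\mathrm{sign}(a)z_i$ for every such point.

Let $a_1$ and $a_2$ be the coefficients fitted on $I_1$ and $I_2$. The labels are then $\mathrm{sign}(a_2)z_i$ on $I_1$ and $\mathrm{sign}(a_1)z_i$ on $I_2$. By \eqref{eq:fit}, the inner product of the latter with the vector $\mb z'$ fitted on $I_2$ has the sign of $a_1a_2$. After the final sign correction, every label equals $\mathrm{sign}(a_2)z_i$, so $h(\hat{\mb z},\mb z)=0$. \qed

\end{document}
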